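# Finite-time scaling along the critical isobar does not depend on pressure mixing: A proof for lattice fluids from equilibrium scaling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the finite-time scaling exponents of the critical isobar from the master equation of lattice fluids, assuming only the scaling of equilibrium correlations. If the temperature is swept at a rate $R$, the density at $T_c$ is displaced by an amount of order $R^{\beta/r\nu}$ and reaches its critical value after a temperature overshoot of order $R^{\beta\delta/r\nu}$, where $r=z+\beta\delta/\nu$. The upper and lower bounds agree up to constant factors and are uniform in the system size. They hold with or without pressure mixing. These laws, previously obtained from a scaling ansatz and ascribed to complete scaling, are therefore generic and cannot reveal it. In two dimensions all the static input is rigorous, so that only equilibrium dynamic scaling is assumed.

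---

Liquid and vapor are not related by any symmetry, yet their critical point belongs to the Ising universality class. How the thermodynamic fields of a fluid combine into those of the Ising model has thus been debated for decades.

Let $\tau=(T-T_c)/T_c$, $\hat\mu=(\mu-\mu_c)/k_BT_c$, $\hat p=(P-P_c)/\rho_ck_BT_c$, and $\Delta\hat\rho=(\rho-\rho_c)/\rho_c$. To linear order the scaling fields are

$$
\tilde p=\hat p-k_0\tau-l_0\hat\mu,\qquad \tilde\tau=\tau-l_1\hat\mu-j_1\hat p,\qquad \tilde\mu=\hat\mu-k_1\tau-j_2\hat p. \tag{1}
$$

The "simple scaling" has $l_1=j_1=j_2=0$, and the "revised scaling" admits $l_1$ [1]. The "complete scaling" also admits the pressure-mixing coefficients $j_1$ and $j_2$ [2,3], of which $j_2$ produces the Yang-Yang anomaly [4]. On the coexistence curve the three differ only in subleading terms and are hard to tell apart.

Wang, Liu, Xiao, and Zhong proposed the critical isobar as a sharper test [5]. Combining Eq. (1) with finite-time scaling (FTS), they obtained for a sweep $\tau=\pm Rt$

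$$
\Delta\hat\rho\simeq R^{\beta/r\nu}F(\tau R^{-\beta\delta/r\nu}),\qquad r=z+\beta\delta/\nu, \tag{2}
$$

where $F$ is a scaling function and $z$ the dynamic exponent. They argued that the other two scalings give $r_T=z+1/\nu$ in place of $r$, and $|\tau|^\beta$ in place of $|\tau|^{1/\delta}$ in equilibrium. The agreement of their Lennard-Jones simulations with Eq. (2) was then taken to show that complete scaling is necessary.

A separate question is whether such laws can be derived from the microscopic dynamics. FTS [6] and the related Kibble-Zurek scaling [7] rest on renormalization-group arguments and simulations, as do recent studies of Ising systems driven by a field [8]. Rigorous hysteresis laws exist for a few degrees of freedom [9]. We know of none for a classical system swept by its ordering field through a non-mean-field critical point.

Here we prove the exponents of Eq. (2) for lattice fluids with relaxational dynamics, with matching upper and lower bounds. The hypotheses concern equilibrium correlations only, and nothing is assumed about the driven state. The proof covers every path that crosses the critical point transversally to the coexistence curve. In particular, it covers the isobar of the ordinary lattice gas, which has no pressure mixing. This extends the laws of Ref. [5] and disproves their attribution to complete scaling.

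We first locate the origin of the claimed difference. Reference [5] sets $k_0=l_0=0$ in the simple and revised scalings. These two coefficients, however, describe the regular part of the pressure. In every scaling the Gibbs-Duhem relation forces $l_0=1$ and makes $k_0k_B$ the critical entropy per particle [3]. On the isobar $\tilde p$ is of higher order than $\tau$, so $\hat\mu\simeq-k_0\tau$ and

$$
\tilde\mu\simeq-(k_0+k_1)\tau=-(1-j_2)\left(\frac{d\hat p_{\rm coex}}{d\tau}\right)_c\tau. \tag{3}
$$

The ordering field is thus linear in $\tau$ even for $j_2=0$, unless the vapor-pressure curve is flat. This geometric fact goes back to Griffiths and Wheeler [10]. Our task is to establish its consequences out of equilibrium.

Consider spins $\sigma_u=\pm1$ on a periodic lattice of side $L$ in $d=2$ or $3$ dimensions, with Gibbs distribution

$$
\pi\propto e^{KE+hM},\qquad E=\sum_{\langle uv\rangle}\sigma_u\sigma_v,\qquad M=\sum_u\sigma_u .
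$$

Each spin is updated at unit rate by the heat-bath rule at the current $K$ and $h$. The system starts in equilibrium at a small fixed $h_0>0$ and follows a continuously differentiable path $K(h)$ with

$$
K(0)=K_c,\qquad |K'|\le\kappa,\qquad R/\kappa\le-dh/dt\le\kappa R, \tag{4}
$$

for some constant $\kappa$. Sweeps in the other direction follow by spin reversal. We denote the mean spin by $m$.

Two fluids illustrate Eq. (4). The lattice gas [11], with occupancy $(1+\sigma_u)/2$ and attraction $\epsilon$, has $K=\epsilon/4k_BT$, $h=(\mu+d\epsilon)/2k_BT$, and $\Delta\hat\rho=m$. It obeys the simple scaling. Its pressure is given by $P/k_BT=f(K,h)+h-dK$, where $f$ is the logarithm of the Ising partition function per site. Keeping the reservoir at $P_c$ therefore requires

$$
(1+m_{\rm eq})\,\frac{dh}{dK}=d\,(1-e_{\rm eq})+\frac{4P_c}{\epsilon}>0,
$$

with $m_{\rm eq}$ and $e_{\rm eq}$ the equilibrium means of a spin and of a bond. Both are continuous at the critical point [12,13], so the isobar satisfies Eq. (4).

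The second example is a compressible cell fluid of the type of Ref. [14], in the isobaric-isothermal ensemble. Each cell holds one particle and has volume $v_c-v_1\sigma$, energy $e_1\sigma$, and entropy $-k_Bs_1\sigma$, with $v_1,s_1\ne0$. Neighboring cells are coupled with $K\propto1/T$. The ordering field $h=(Pv_1-e_1)/k_BT-s_1$ contains the pressure but not $\mu$, which is the extreme case of pressure mixing. On the isobar $h=s_1(K/K_c-1)$, and $\Delta\hat\rho=(v_1/v_c)m+O(m^2)$.

We now state the equilibrium input. Write

$$
x=\beta/\nu,\qquad y=\beta\delta/\nu=d-x,\qquad r=z+y .
$$

A plus or minus box is a cube of side $n$ whose outside neighbors are frozen at $+1$ or $-1$. The positive constants $c$ and $C$ may change from line to line, and $C_A$ may depend on a parameter $A$. The static input is $y>4x$ together with

$$
\langle\sigma_u\rangle^+\le Ca^{-x},\qquad \langle\sigma_u\sigma_v\rangle\asymp|u-v|^{-2x},\qquad |m_c(h)|\asymp|h|^{1/\delta}, \tag{5}
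$$

$$
\operatorname{Var}E=o(n^{2y})\quad\text{for }|h|,\,|K-K_c|\le An^{-y}. \tag{6}
$$

The first two relations in Eq. (5) refer to the critical point, in a plus box at distance $a$ from its boundary and in the bulk, respectively. The function $m_c(h)$ is the bulk magnetization at $K_c$, and $\asymp$ means equality up to constant factors. Equation (6) refers to plus and minus boxes, uniformly for each fixed $A$. In $d=3$ these are standard but unproved scaling laws, with $x\approx0.518$ and $\operatorname{Var}E\sim n^{2/\nu}$.

In $d=2$, where $x=1/8$, Eq. (5) is a theorem [15,16], and Eq. (6) follows from Onsager's solution [12]. Indeed, for $|h|\le An^{-15/8}$ the logarithm of the box partition function is $n^2f(K,0)+O(n)$, and

$$
f(K_c+w,0)=f_c+wf_c'+O(w^2|\ln|w||).
$$

Hence $\ln\langle\exp[\pm n^{-1/2}(E-n^2f_c')]\rangle=O(n\ln n)$, which gives $\operatorname{Var}E=O(n^3\ln^2n)=o(n^{15/4})$.

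The dynamic input is the usual equilibrium dynamic scaling [17], with an exponent $z>x$, in the form of two inequalities. Let $Q=M+K'E$, which for the cell fluid is proportional to the enthalpy. For stationary plus and minus boxes at any point of the path, we assume

$$
\zeta_n(h)\equiv\int_0^\infty\operatorname{Cov}[Q(0),Q(t)]\,dt\le Cn^d\min(n,|h|^{-1/y})^{z+y-x}. \tag{7}
$$

This friction coefficient [18] is an isobaric heat capacity times a relaxation time. The exponent is $z+\gamma/\nu$ because $\gamma/\nu=y-x$. For the average spin $Y$ of a block of side $n$ in the infinite stationary critical system, we assume

$$
\langle Y(0)Y(t)\rangle\ge cn^{-2x}\quad\text{for }0\le t\le cn^z. \tag{8}
$$

Our main result is the following. *Under Eqs. (4)–(8) there are positive constants $c$, $C$, and $h_1$ such that, for all small $R$ and all $L\ge CR^{-1/r}$,*

$$
cR^{\beta/r\nu}\le m\le CR^{\beta/r\nu}\quad\text{at }h=0, \tag{9}
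$$

$$
m>0\ \text{ for }-cR^{\beta\delta/r\nu}\le h\le h_1,\qquad m<0\ \text{ for }-h_1\le h\le-CR^{\beta\delta/r\nu}, \tag{10}
$$

$$
m/m_c(h)\to1\quad\text{as }h\to0\text{ with }|h|R^{-\beta\delta/r\nu}\to\infty. \tag{11}
$$

*In addition, Eqs. (5) and (6) alone imply $m_{\rm eq}/m_c(h)\to1$ as $h\to0$ along the path.*

In both fluids $|h|\asymp|\tau|$. Equations (9) and (10) are therefore the laws for the density at $T_c$ and the temperature at $\rho_c$ that were fitted in Ref. [5].

To prove this, let $\ell$ be the largest power of two not exceeding $R^{-1/r}$, and put $h_*=\ell^{-y}$. We run all processes with the same update times and random numbers [19]. A start in equilibrium is realized by freezing the parameters at all earlier times. The heat-bath probability increases with $K\sum_v\sigma_v+h$, the sum being over neighbors, which gives two comparisons.

(i) On a given cube, the process in any larger system lies between the minus-box and plus-box processes with the same protocol.

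(ii) Let $b=1+2d\kappa$. If $|h|\le g$ and $|K-K_c|\le\kappa g$ throughout, then it also lies between the stationary minus-box process at $(K_c,-bg)$ and the stationary plus-box process at $(K_c,bg)$.

The same orderings hold for the Gibbs distributions.

We begin with equilibrium. Ding, Song, and Sun proved two inequalities for ferromagnets in arbitrary site-dependent fields [20]. The difference $\langle\sigma_u\rangle^+-\langle\sigma_u\rangle^-$ is largest at zero field. Also, $\operatorname{Cov}(\sigma_u,\sigma_v)$ is at most the zero-field, free-boundary value of $\langle\sigma_u\sigma_v\rangle$, and hence at most its bulk value. Let $Y$ be the average spin of a concentric block of side $n'\le n$ in a plus or minus box at $K_c$. With Eq. (5), the two inequalities give

$$
|\langle Y\rangle-m_c(h)|\le Cn^{-x},\qquad \operatorname{Prob}\big(|Y-\langle Y\rangle|>\lambda n'^{-x}\big)\le2e^{-c\lambda^2}. \tag{12}
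$$

The first bound averages $a^{-x}$ over the block. The second holds because $\operatorname{Var}Y\le Cn'^{-2x}$ whatever field is added to the block, which bounds the second derivative of $\ln\langle e^{wY}\rangle$.

Now fix $A$ and $n'/n$, and let $|h|\le An^{-y}$. Write $\|Y\|_k=\langle|Y|^k\rangle^{1/k}$. By (ii) and Eq. (12), $\|Y\|_2=O(n^{-x})$ for every coupling between $K_c$ and $K(h)$. Equation (6) then gives $\partial\langle Y\rangle/\partial K=\operatorname{Cov}(E,Y)=o(n^{y-x})$. Since $|K(h)-K_c|\le\kappa An^{-y}$, the equilibrium mean on the path obeys

$$
|\pi(Y)-m_c(h)|\le[C+o(1)]\,n^{-x}, \tag{13}
$$

where $C$ is independent of $A$ and $o(1)$ vanishes as $n\to\infty$.

Next we bound how far a driven box departs from equilibrium. Let $q$ be its actual distribution, $W$ its transition rates, and $\psi=\ln(q/\pi)$. We use the relative entropy in the reversed order, $H=\sum_\sigma\pi\ln(\pi/q)$, because its growth is controlled by equilibrium averages. The master equation and detailed balance give

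$$
\frac{dH}{dt}=-\dot h\operatorname{Cov}_\pi(Q,\psi)-\sum_{\sigma,\sigma'}\pi(\sigma)W(\sigma,\sigma')\big\{\cosh[\psi(\sigma')-\psi(\sigma)]-1\big\}.
$$

The sum is at least the Dirichlet form $\mathcal D=\frac12\sum\pi W[\psi(\sigma')-\psi(\sigma)]^2$. The Schwarz inequality in the eigenbasis of the generator gives $\operatorname{Cov}_\pi(Q,\psi)^2\le\zeta_n\mathcal D$. Hence $dH/dt\le\dot h^2\zeta_n/4$, and

$$
H\le\frac{\kappa R}{4}\int\zeta_n\,dh, \tag{14}
$$

the integral running over the fields already visited. This is the jump-process counterpart of a bound of Guo, Tao, and Chen for Langevin dynamics [21].

By Eq. (7) the full integral is at most $Cn^r$. Pinsker's inequality bounds the total variation distance $\|q-\pi\|$ by $\sqrt{H/2}$. Thus, at all times and for any equilibrium starting point,

$$
\|q-\pi\|\le C(n/\ell)^{r/2}. \tag{15}
$$

If a box of side $\Lambda\ell$ has been swept only down to $h=Ah_*$, the tail of the integral gives instead

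$$
\|q-\pi\|\le C\Lambda^{d/2}A^{-(z-x)/2y}. \tag{16}
$$

These estimates do not yet control the density. It is only of order $\ell^{-x}$, so rare regions left behind by the sweep could dominate it. We exclude this with a hierarchy of boxes.

Take a block of side $n=2^J\le\ell$ at a time when $|h|\le An^{-y}$. Divide it into cubes of side $2^j$ for every $0\le j\le J$. Run a separate plus-box process in each cube, and denote its average spin by $Y_j$. Call the cube exceptional if

$$
Y_j>\lambda_j\equiv C_A(J-j+1)2^{-jx}.
$$

Choose $C_A\ge1$ large. Then single sites are never exceptional. By (ii) and Eqs. (12) and (15), a cube of level $j$ is exceptional with probability at most

$$
p_j=2e^{-(J-j)^2}+C\,2^{-(J-j)r/2}.
$$

The maximal nonexceptional cubes tile the block. By (i), $Y_J$ is at most the volume-weighted mean of their average spins. Those of level $j-1<J$ have exceptional parents, so

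$$
Y_J\le\lambda_J+\sum_{j=1}^J\lambda_{j-1}F_j,
$$

where $F_j$ is the fraction of exceptional cubes at level $j$. Since $0\le F_j\le1$, we have $\|F_j\|_2\le p_j^{1/2}$. The norm of the right-hand side is therefore at most

$$
C_An^{-x}\sum_{i\ge0}(i+2)\,2^{ix}\big(e^{-i^2/2}+2^{-ir/4}\big),
$$

and the series converges because $r>4x$. Minus boxes give the corresponding bound from below. By (i), in any system containing the block and for any equilibrium starting point, the block average satisfies

$$
\|Y\|_2\le C_An^{-x}. \tag{17}
$$

The upper bounds now follow. If two distributions are at total variation distance $\theta$, their means of $Y$ differ by at most $\theta^{1/2}$ times the sum of their norms $\|Y\|_2$. By translation invariance and (i), $m$ lies between the means of the driven minus and plus boxes. Equations (13), (15), and (17) thus give

$$
|m-m_c(h)|\le\big[C+o(1)+C_A(n/\ell)^{r/4}\big]n^{-x} \tag{18}
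$$

whenever $n=2^J\le\ell$ and $|h|\le An^{-y}$. Taking $n=\ell$ and $h=0$ proves the upper bound in Eq. (9).

For Eq. (11), fix $A$ and let $n$ be the largest power of two with $n^y\le A/|h|$. Then $|m_c(h)|\ge cA^{1/\delta}n^{-x}$. In the stated limit $n\to\infty$ and $n/\ell\to0$, so $\limsup|m/m_c-1|\le CA^{-1/\delta}$. As $A$ is arbitrary, Eq. (11) follows. The same argument applied to Eq. (13) proves the claim for $m_{\rm eq}$. In particular, there are $A_0\ge2$ and $h_1>0$ such that $m$ has the sign of $h$ for $A_0h_*\le|h|\le h_1$.

It remains to show that the fluid does lag. We shall find $\eta'>0$ such that

$$
m(t)\ge c\ell^{-x}\quad\text{whenever}\quad-\eta'h_*\le h(t)\le A_0h_*, \tag{19}
$$

which completes Eqs. (9) and (10).

Take a minus box of side $\Lambda\ell$, and let $Y$ be the average spin of its central block of side $\ell$. By (i), $m(t)$ is at least the mean of $Y(t)$ in this box. Suppose for the moment that the box starts in equilibrium at $h=Ah_*$, with $A\ge A_0$.

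Let $\phi_s(\sigma)$ be the expected value of $Y(t)$ given the configuration $\sigma$ at an earlier time $s$. The coupling shows that $\phi_s$ is an increasing function. It obeys the backward equation, and $\pi_s$ is invariant under the instantaneous generator. Hence $d\pi_s(\phi_s)/ds=\dot h\operatorname{Cov}_s(Q,\phi_s)$, where the covariance is taken in $\pi_s$. Integration yields the exact identity

$$
\langle Y(t)\rangle=\pi_t(Y)+\int_{h(t)}^{Ah_*}\big[\operatorname{Cov}_s(M,\phi_s)+K'\operatorname{Cov}_s(E,\phi_s)\big]\,dh, \tag{20}
$$

in which $s$ is the time when the field equals $h$.

The energy term has no definite sign, but it is negligible. Applying (ii) to the process started from $\pi_s$ gives $\|\phi_s\|_2\le C_A\ell^{-x}$. By Eq. (6), $\operatorname{Cov}_s(E,\phi_s)=o(\ell^{y-x})$ at fixed $A$ and $\Lambda$. Its integral is thus $o(\ell^{-x})$.

For the other term, note that $\phi_s$, $Y$, and $M-\ell^dY$ are all increasing. The Fortuin-Kasteleyn-Ginibre inequality [22] gives

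$$
\operatorname{Cov}_s(M,\phi_s)\ge\ell^d\operatorname{Cov}_s(Y,\phi_s)=\ell^d\operatorname{Cov}[Y(s),Y(t)]\ge0, \tag{21}
$$

where the last covariance refers to the process started from $\pi_s$.

Let $0<\eta<1$, and suppose that $|h(t)|\le\eta h_*$ and $\eta h_*\le h(s)\le2\eta h_*$. Then $t-s\le C\eta\ell^z$. We compare the process started from $\pi_s$ with the infinite stationary critical process. By (ii), both lie between the stationary minus and plus boxes of side $\Lambda\ell$ at $(K_c,\mp2b\eta h_*)$. At each time their values of $Y$ therefore differ by at most the difference $D\ge0$ between these two boxes. Equation (12) gives

$$
\|D\|_1\le C(\eta^{1/\delta}+\Lambda^{-x})\ell^{-x},\qquad\|D\|_4\le C\ell^{-x}.
$$

Since $\|D\|_2\le\|D\|_1^{1/3}\|D\|_4^{2/3}$, the two-time covariances of the two processes differ by at most $C(\eta^{1/\delta}+\Lambda^{-x})^{1/3}\ell^{-2x}$.

Fix $\eta$ small. For all large $\Lambda$, Eq. (8) then bounds the last covariance in Eq. (21) below by $c_0\ell^{-2x}$, with $c_0>0$ independent of $\Lambda$. The interval $\eta h_*\le h\le2\eta h_*$ consequently contributes at least

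$$
\eta h_*\,\ell^d\,c_0\ell^{-2x}=c_0\eta\,\ell^{-x}
$$

to Eq. (20), and the rest of the $M$ term is nonnegative.

Choose $\eta'<\eta$ so small that $m_c(-\eta'h_*)\ge-c_0\eta\ell^{-x}/2$. If instead $h(t)\ge\eta h_*$, then $m_c(h(t))\ge c\eta^{1/\delta}\ell^{-x}$ by itself. Throughout the range in Eq. (19), Eqs. (13) and (20) therefore give

$$
\langle Y(t)\rangle\ge\big[c_1-C\Lambda^{-x}-o(1)\big]\ell^{-x}, \tag{22}
$$

with $c_1>0$ independent of $A$ and $\Lambda$.

Finally we restore the true starting point $h_0$. The two distributions at $h=Ah_*$ are within the distance given by Eq. (16), and the common evolution cannot increase it. At time $t$ both obey Eq. (17) with $n=\ell$ and constant $C_{A_0}$, which does not depend on $A$ or $\Lambda$. The mean of $Y(t)$ thus changes by at most

$$
C_{A_0}\Lambda^{d/4}A^{-(z-x)/4y}\ell^{-x}.
$$

Taking first $\Lambda$ large, then $A$ large, and then $R$ small establishes Eq. (19) and completes the proof.

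Note that two consequences need no hypothesis at all in $d=2$. First, the square-lattice gas has $|\Delta\hat\rho|\asymp|\tau|^{1/15}$ on its critical isobar. This is a rigorous counterexample to the law $|\tau|^{1/8}$ that Ref. [5] would assign to it.

Second, Eq. (8) always holds with $z=\gamma/\nu$. Its left-hand side is convex in $t$, starts above $cn^{-2x}$, and has initial slope at least $-2n^{-d}$. Moreover, Eq. (22) did not use Eq. (7). Hence the square-lattice gas, swept from equilibrium at $|\tau|=AR^{15/29}$ with $A$ a large constant, satisfies

$$
|\Delta\hat\rho|\ge cR^{1/29}\quad\text{at }T_c. \tag{23}
$$

For comparison, the numerical value $z\approx2.17$ [23] makes the exponent in Eq. (9) about $1/32$, whereas $r_T$ would give about $1/25$.

Several limitations should be stated. Equations (7) and (8) with a common $z$ are assumed, as are the static laws in $d=3$. We determine the orders of magnitude in Eq. (2) but do not prove convergence to a scaling function. Our dynamics is relaxational, so the proof does not cover the hydrodynamic modes of the Lennard-Jones fluid, although Eq. (3) applies to that fluid as well. Nor do we decide whether real fluids have pressure mixing. It enters the density through a term quadratic in the order parameter [3] and must be sought at that order.

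Summarizing, we have derived the finite-time scaling exponents of the critical isobar from equilibrium scaling, with upper and lower bounds that match up to constants in the thermodynamic limit. The rate exponent is $z+\beta\delta/\nu$ whether or not the pressure mixes into the scaling fields. Isobaric sweeps thus give access to critical exponents in a wider class of fluids than was proposed, but their leading exponents carry no evidence for complete scaling.

---

[1] J. J. Rehr and N. D. Mermin, Phys. Rev. A **8**, 472 (1973).

[2] M. E. Fisher and G. Orkoulas, Phys. Rev. Lett. **85**, 696 (2000).

[3] Y. C. Kim, M. E. Fisher, and G. Orkoulas, Phys. Rev. E **67**, 061506 (2003).

[4] C. N. Yang and C. P. Yang, Phys. Rev. Lett. **13**, 303 (1964).

[5] Y. Wang, J. Liu, J. Xiao, and F. Zhong, arXiv:1508.03513.

[6] F. Zhong, Phys. Rev. E **73**, 047102 (2006); S. Gong, F. Zhong, X. Huang, and S. Fan, New J. Phys. **12**, 043036 (2010).

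[7] A. Chandran, A. Erez, S. S. Gubser, and S. L. Sondhi, Phys. Rev. B **86**, 064304 (2012).

[8] L. J. Sieke, J. Fuchs, and L. von Smekal, arXiv:2605.10346; A. Pelissetto and E. Vicari, arXiv:2608.05936.

[9] N. Berglund and H. Kunz, J. Phys. A **32**, 15 (1999); N. Berglund and B. Gentz, Nonlinearity **15**, 605 (2002).

[10] R. B. Griffiths and J. C. Wheeler, Phys. Rev. A **2**, 1047 (1970).

[11] T. D. Lee and C. N. Yang, Phys. Rev. **87**, 410 (1952).

[12] L. Onsager, Phys. Rev. **65**, 117 (1944).

[13] M. Aizenman, H. Duminil-Copin, and V. Sidoravicius, Commun. Math. Phys. **334**, 719 (2015).

[14] C. A. Cerdeiriña, G. Orkoulas, and M. E. Fisher, Phys. Rev. Lett. **116**, 040601 (2016); C. A. Cerdeiriña and H. E. Stanley, Phys. Rev. Lett. **120**, 120603 (2018).

[15] T. T. Wu, Phys. Rev. **149**, 380 (1966); H. Duminil-Copin, C. Hongler, and P. Nolin, Commun. Pure Appl. Math. **64**, 1165 (2011).

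[16] F. Camia, C. Garban, and C. M. Newman, Probab. Theory Relat. Fields **160**, 175 (2014).

[17] P. C. Hohenberg and B. I. Halperin, Rev. Mod. Phys. **49**, 435 (1977).

[18] D. A. Sivak and G. E. Crooks, Phys. Rev. Lett. **108**, 190602 (2012).

[19] R. Holley, Commun. Math. Phys. **36**, 227 (1974); F. Martinelli and E. Olivieri, Commun. Math. Phys. **161**, 447 (1994).

[20] J. Ding, J. Song, and R. Sun, arXiv:2107.09243, Theorem 1.1 and Corollary 1.3.

[21] W. Guo, M. Tao, and Y. Chen, arXiv:2407.16936, Theorem 1.

[22] C. M. Fortuin, P. W. Kasteleyn, and J. Ginibre, Commun. Math. Phys. **22**, 89 (1971).

[23] M. P. Nightingale and H. W. J. Blöte, Phys. Rev. Lett. **76**, 4548 (1996).
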